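\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\mi}{\hat{\imath}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Twist fixed points of maps linear at infinity]
{A Short Proof of Li's Theorem on Hamiltonian Diffeomorphisms Linear at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
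Consider a Hamiltonian diffeomorphism of $\R^{2n}$ that agrees with a
non-degenerate linear map outside a compact set and has finitely many fixed
points. Meng Li proved that a homologically nontrivial twist fixed point forces
simple periodic points of arbitrarily large prime period. We give a short proof,
which needs no normal forms of symplectic matrices and no estimate on gaps
between primes. It also shows that only $O(\log N)$ of the primes up to $N$ can
fail to be periods.
\end{abstract}

\maketitle

\section{Introduction}

By the Poincar\'e--Birkhoff theorem, an area-preserving map of an annulus whose
boundary circles turn at different speeds has infinitely many periodic orbits.
Fonda and Ure\~na \cite{FU} found a version of that theorem for Hamiltonian
flows with several degrees of freedom. When a system is asymptotically linear,
the part of the two speeds is played by the mean indices at a fixed point and at
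infinity. For planar systems, Boscaggin and Mu\~noz-Hern\'andez \cite{BM}
obtained subharmonics of every large order as soon as these two numbers differ.

Similar results in higher dimensions have come from Floer homology. G\"urel
\cite{Gu} treated compactly supported perturbations of a class of autonomous
hyperbolic quadratic forms, and Masci \cite{Ma} treated maps that approach a
unitary map quickly enough at infinity. Li \cite{Li} then showed that, for
compactly supported perturbations, any non-degenerate linear map is allowed at
infinity. The purpose of this paper is to give a simpler proof of Li's theorem.

\subsection*{Main Results}

Let $S^1=\R/\Z$. A smooth Hamiltonian $H\colon S^1\times\R^{2n}\to\R$ is
\emph{equal to a quadratic form at infinity} if
\[
  H_t=Q_t+h_t,
\]
where each $Q_t$ is a quadratic form and $h$ is compactly supported. We write
$\phi=\phi^1_H$ and $L=\phi^1_Q$ for the time-one maps, and call $Q$
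\emph{non-degenerate} if $\det(L-I)\neq0$. Let $\mi_H(z)$ be the mean index of a
fixed point $z$ of $\phi$, and let $\mi_\infty$ be the mean index of the path
$\phi_Q^t$, $t\in[0,1]$. An isolated fixed point with non-zero local Floer
homology is called \emph{homologically nontrivial}. By a \emph{simple} periodic
point of period $k$ we mean a point of minimal period $k$.

\begin{thm}[Li {\cite[Theorem 1]{Li}}]\label{thm:main}
Let $H$ be equal to a non-degenerate quadratic form at infinity. Suppose that
$\Fix(\phi)$ is finite and contains a homologically nontrivial point $z_0$ with
$\mi_H(z_0)\neq\mi_\infty$. Then $\phi$ has simple periodic points of
arbitrarily large prime period.
\end{thm}

Call a prime $p$ \emph{exceptional} if $\phi$ has no simple periodic point of
period $p$, that is, if $\Fix(\phi^p)=\Fix(\phi)$. The argument gives the
following more precise statement.

\begin{thm}\label{thm:sparse}
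Under the hypotheses of Theorem~\ref{thm:main}, there are an integer $m\geq1$
and a number $\epsilon>0$ such that any two exceptional primes $l<k$ with
$k\equiv l \pmod m$ satisfy $k\geq(1+\epsilon)l$. In particular, there are
$O(\log N)$ exceptional primes up to $N$.
\end{thm}

The proofs in \cite{Gu,Ma,Li} compare the Floer homologies of two iterates
$\phi^k$ and $\phi^l$ with $k/l$ close to $1$, and the difficulty is that these
iterates differ at infinity. The plan of comparing two nearby prime iterates is
taken from G\"urel. Masci brought in a correction by a loop of linear maps. Li
added the truncation of a conserved quadratic form, which keeps the error in the
action of order $k-l$. We use all three ideas.

In \cite{Li} the truncation is arranged so as to create no new periodic orbits.
This calls for a path of non-degenerate matrices from $L^l$ to $L^k$, which is
built from symplectic normal forms, with an index computation for each type of
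block. The truncated Hamiltonian is no longer quadratic at infinity, so it also
needs its own compactness argument.

The new point here is that \emph{extra periodic orbits do no harm}. Quadratic
Hamiltonians contribute nothing to the action of an orbit, and so the extra
orbits have action $O(k-l)$, however far out the truncation is made
(Lemma~\ref{lem:G}). Orbits with such small actions cannot account for the local
homology of a twist point (Lemma~\ref{lem:stable}). We may therefore ignore
resonances and use a compactly supported cut-off. The linear algebra shrinks to
taking one matrix logarithm, and all Hamiltonians whose Floer homology we use
equal the original $Q$ at infinity. In addition, the divergence of $\sum 1/p$
replaces the prime gap theorem of \cite{BHP}. No result of \cite{Gu,Ma,Li} is
assumed.

Theorem~\ref{thm:main} is a step towards Abbondandolo's conjecture \cite{Ab}
that, for suitably non-degenerate asymptotically linear systems, a second fixed
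point already forces infinitely many periodic points. We refer to \cite{Li} for
the cases of the conjecture in dimensions two and four that follow from it.

\subsection*{Structure of the Paper}

Section~\ref{sec:prelim} recalls standard facts on the mean index, Floer
homology and the matrix logarithm. Section~\ref{sec:construction} constructs the
Hamiltonian that relates $\phi^k$ to $\phi^l$. Both theorems are proved in
Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and notation}

We follow the sign conventions of \cite{AK}. (The opposite ones reverse the
signs of actions and indices and dualize the homology groups, which does not
affect the theorems.) Thus $J_0(q,p)=(-p,q)$, the Hamiltonian vector field of
$F$ is $X_F=-J_0\nabla F$, and $\phi_F^t$ is its flow starting at time $0$.
Recall that $\phi_F^t\circ\phi_G^t$ is the flow of
$F_t+G_t\circ(\phi_F^t)^{-1}$. We abbreviate $\Phi_t=\phi_Q^t$, so that
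$\Phi_{t+1}=\Phi_tL$.

Fix a smooth non-decreasing function $\tau\colon\R\to\R$ that vanishes near $0$
and satisfies $\tau(t+1)=\tau(t)+1$. Replacing $H_t$ by $\tau'(t)H_{\tau(t)}$,
and $Q_t$ likewise, only reparametrizes the flows. It preserves time-one maps,
mean indices and local Floer homology. We therefore assume that $H_t$ and $Q_t$
vanish for $t$ near the integers.

For a Hamiltonian $F$ that is $k$-periodic in time, let $\cP_k(F)$ be the set of
solutions $x\colon\R/k\Z\to\R^{2n}$ of $\dot x=X_F(x)$. Since
$J_0\dot x=\nabla F_t(x)$, the action of such a solution is
\begin{equation}\label{eq:action}
  \cA_F(x)=\int_0^k\Bigl(\tfrac12\langle J_0\dot x,x\rangle-F_t(x)\Bigr)dt
          =\int_0^k(\cE F_t)(x(t))\,dt,
\end{equation}
where
\[
  (\cE f)(z)=\tfrac12\langle\nabla f(z),z\rangle-f(z).
\]
The operator $\cE$ annihilates quadratic forms, by Euler's identity, and
$\cE(f\circ A)=(\cE f)\circ A$ for every linear map $A$. The set of actions of
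the elements of $\cP_k(F)$ is denoted by $\cS_k(F)$.

A path $\gamma$ in $\Sp(2n)$ starting at the identity has a mean index
$\mi(\gamma)\in\R$ with the following properties; see \cite{SZ,Lo}.
\begin{enumerate}[label=\textbf{(I\arabic*)}]
\item\label{I1} The mean index is continuous, invariant under homotopies with
fixed endpoints, and homogeneous under iteration. For a non-degenerate path it
differs from the Conley--Zehnder index by at most $n$.
\item\label{I2} If $\Lambda$ is a loop based at the identity, then the pointwise
product and the concatenation of $\Lambda$ and $\gamma$ both have mean index
$\mi(\Lambda)+\mi(\gamma)$.
\item\label{I3} The mean index of a symplectic path $e^{tA}$, $t\in[0,1]$, is a
sum of at most $n$ real numbers $\theta/\pi$, where $\sqrt{-1}\,\theta$ is an
eigenvalue of $A$.
\end{enumerate}
For $x\in\cP_k(F)$, we let $\mi_F(x)$ be the mean index of $d\phi_F^t(x(0))$,
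$t\in[0,k]$. A fixed point $z$ of $\phi$ determines a solution $z^k\in\cP_k(H)$
for each $k$. We identify $z$ with $z^1$. Then $\cA_H(z^k)=k\cA_H(z)$ and
$\mi_H(z^k)=k\,\mi_H(z)$.

\subsection{Floer homology}\label{sec:floer}

Let $\cH_k$ be the set of smooth $k$-periodic Hamiltonians $F$ such that $F-Q$
is compactly supported. It contains $H$. For $F,G\in\cH_k$ put
\[
  \|F-G\|=\int_0^k\max_{\R^{2n}}|F_t-G_t|\,dt .
\]
Assume that $\det(L^k-I)\neq0$. Then $x\mapsto\dot x-X_Q(x)$ is an isomorphism
$W^{1,2}\to L^2$ on $k$-periodic loops. Hence there is a constant $c_k$ such
that, for all such loops and all $F\in\cH_k$,
\begin{equation}\label{eq:nonres}
  \|x\|_{W^{1,2}}\leq c_k\bigl(\|\dot x-X_F(x)\|_{L^2}+\sup|X_F-X_Q|\bigr).
\end{equation}
Thus the loops with $\|\dot x-X_F(x)\|_{L^2}\leq1$ are bounded in $L^2$, and
clearly $X_F$ grows at most linearly. Under these two conditions, Floer
cylinders of bounded energy stay in a compact set, for any uniformly bounded
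compatible almost complex structure \cite{AK}. The same is true for a linear
homotopy in $\cH_k$, along which both conditions hold uniformly.

Floer homology over $\Z_2$ is therefore defined on $\cH_k$ as on a closed
aspherical manifold. For non-degenerate $F$ and an open interval $U$ with
endpoints outside $\cS_k(F)$, the group $HF_*^U(F)$ is the homology of the
complex generated by the solutions in $\cP_k(F)$ with action in $U$, graded by
the Conley--Zehnder index. For degenerate $F$ one makes a small perturbation. We
omit $U$ when $U=\R$, and write $HF^{\loc}_*(F,x)$ for the local Floer homology
of an isolated solution $x$. We need three standard facts, all of which are used
in \cite{Li} as well.
\begin{enumerate}[label=\textbf{(F\arabic*)}]
\item\label{F1} \emph{Continuation} \cite[Section 3.2.2]{Gi}. Let $F,G\in\cH_k$
and $\|F-G\|\leq c$. Whenever the three groups are defined, the
inclusion--quotient map $HF_*^{U-c}(F)\to HF_*^{U+c}(F)$ factors through
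$HF_*^{U}(G)$. Moreover $HF_*(G)\cong HF_*(Q)$. Since $\cP_k(Q)=\{0\}$, it
follows from \ref{I1} that $HF_d(G)=0$ for $|d-k\,\mi_\infty|>n$.
\item\label{F2} \emph{Localization} \cite[Section 3.2]{GG}. If $\cP_k(F)$ is
finite and $U\cap\cS_k(F)=\{a\}$, then $HF_*^U(F)$ is the direct sum of the
groups $HF_*^{\loc}(F,x)$ with $\cA_F(x)=a$. The inclusion--quotient map between
two such intervals around $a$ is an isomorphism.
\item\label{F3} \emph{Iteration} \cite[Theorem 1.1 and (MI4)]{GG}. Let $z$ be an
isolated fixed point of $\phi$, and suppose that $\lambda^k\neq1$ for all
eigenvalues $\lambda\neq1$ of $d\phi(z)$. Then $z^k$ is isolated, and
$HF_*^{\loc}(H,z^k)$ is isomorphic to $HF_*^{\loc}(H,z)$ up to a shift of
degree. It vanishes in the degrees $d$ with $|d-k\,\mi_H(z)|>n$.
\end{enumerate}

\subsection{Exponential representation of an iterate}

\begin{lemma}\label{lem:log}
For infinitely many integers $m\geq1$ there is a quadratic form $K$, with
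Hamiltonian flow $e^{tY}$, such that
\[
  K\circ L=K,\qquad e^{mY}=L^m,\qquad
  \bigl|\mi\bigl(e^{tY}|_{t\in[0,m]}\bigr)\bigr|\leq n .
\]
\end{lemma}

\begin{proof}
Let $m$ be any common multiple of the orders of the roots of unity that occur
among the numbers $\lambda/|\lambda|$, with $\lambda$ an eigenvalue of $L$. Then
$M=L^m$ has no eigenvalue in $(-\infty,0]$. So it has a principal logarithm
$mY$, which is real, is a polynomial in $M$, and has its eigenvalues in the
strip $|\operatorname{Im}\zeta|<\pi$; see \cite[Chapter 1]{Hi}. Taking
logarithms in $M^{-1}=J_0^{-1}M^TJ_0$ gives $-Y=J_0^{-1}Y^TJ_0$. Hence $J_0Y$ is
symmetric, and $e^{tY}$ is the flow of $K(z)=\frac12\langle J_0Yz,z\rangle$. As
$L$ is symplectic and commutes with $Y$, we have $K\circ L=K$. The bound on the
mean index follows from \ref{I3} with $A=mY$.
\end{proof}

For such $m$ and $Y$, the path
\[
  \Lambda_t=\Phi_t\,e^{-\tau(t)Y}
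\]
is $m$-periodic and starts at the identity. Define $\kappa$ by
$m\kappa=\mi(\Lambda|_{[0,m]})$. Applying \ref{I1} and \ref{I2} to
$\Phi_t=\Lambda_te^{\tau(t)Y}$ on $[0,m]$, we obtain
\begin{equation}\label{eq:kappa}
  m\,|\kappa-\mi_\infty|\leq n .
\end{equation}

\section{Construction and Properties of the Comparison Hamiltonian}
\label{sec:construction}

Fix $m$, $K$, $Y$ and $\kappa$ as above. We alter $H$ during $k-l$ of its $k$
periods, so that over this time the relevant orbits follow the loop $\Lambda$
and return to where they started.

\begin{lemma}\label{lem:G}
There is a constant $C>0$ with the following property. Let $k>l\geq1$ be
integers such that $m$ divides $r=k-l$. Then there is $G\in\cH_k$ with
$\|G-H\|<Cr$ such that each $x\in\cP_k(G)$ satisfies at least one of the
conditions
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{small} $|\cA_G(x)|<Cr$;
\item\label{old} $\mi_G(x)=\mi_H(y)+r\kappa$ for some $y\in\cP_l(H)$.
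\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: The cut-off.}
Let $B$ be a closed ball containing the supports of all $h_t$. Since
$K\circ L=K$, the form $K\circ\Phi_t^{-1}$ is one-periodic in $t$. Hence
\[
  S=\sup\bigl\{|K(\Phi_t^{-1}z)| : t\in\R,\ z\in B\bigr\}
\]
is finite. Choose a compactly supported smooth function $\chi$ on $\R^2$ with
$\chi(u,v)=u$ near $[-S,S]\times[0,1]$. For $R>0$ define the compactly supported
function
\[
  f_R(z)=\chi\bigl(K(z),\,|z|^2/R^2\bigr).
\]
Both arguments of $\chi$ are quadratic forms in $z$, so Euler's identity gives
\[
  (\cE f_R)(z)=\psi\bigl(K(z),\,|z|^2/R^2\bigr),
  \qquad\text{where }\psi=u\,\partial_u\chi+v\,\partial_v\chi-\chi .
\]
In particular, $f_R$ and $\cE f_R$ are bounded independently of $R$. We set
\[
  C=1+\max|h|+\max|\chi|+\max|\psi| .
\]

\emph{Step 2: The Hamiltonian.}
Given $k$ and $l$, consider the compact set
\[
  Z=\bigl\{e^{-sY}L^k\Phi_t^{-1}z : s,t\in[0,k],\ z\in B\bigr\}.
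\]
The maps $e^{-sY}$ and $L$ preserve $K$, so $|K|\leq S$ on $Z$. Take $R$ so
large that $|z|\leq R$ on $Z$, and put $f=f_R$. Then $f=K$ on a neighborhood of
$Z$. Define
\[
  G_t=\begin{cases}
    Q_t-\tau'(t)\,f\circ\Phi_t^{-1}, & 0\leq t\leq r,\\
    H_t, & r\leq t\leq k.
  \end{cases}
\]
Both expressions vanish for $t$ near the integers, so $G$ extends to an element
of $\cH_k$. As $\tau'\geq0$ and $\int_0^r\tau'\,dt=r$, we have
\[
  \|G-H\|\leq r\,(\max|\chi|+\max|h|)<Cr .
\]
For $0\leq t\leq r$ the flow of $G$ is
\begin{equation}\label{eq:flow}
  \phi_G^t=\Phi_t\circ\phi_f^{-\tau(t)} .
\end{equation}

\emph{Step 3: The periodic solutions.}
Let $x\in\cP_k(G)$. Suppose first that $x(t)\notin B$ for all $t\in[r,k]$. For
these $t$ we have $G_t=Q_t$ near $x(t)$. Since $\cE Q_t=0$, formula
\eqref{eq:action} yields
\[
  |\cA_G(x)|
  =\Bigl|\int_0^r\tau'(t)\,(\cE f)\bigl(\Phi_t^{-1}x(t)\bigr)\,dt\Bigr|
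  \leq r\max|\psi|<Cr ,
\]
which is \ref{small}.

Otherwise, let $t_1$ be the last time in $[r,k]$ with $x(t_1)\in B$. From time
$t_1$ to time $k$ the solution follows the linear flow, so
\[
  x(0)=x(k)=L^k\Phi_{t_1}^{-1}x(t_1).
\]
The arc $e^{-sY}x(0)$, $0\leq s\leq r$, therefore lies in $Z$. As $f=K$ near
$Z$, we get $\phi_f^{-s}=e^{-sY}$ near $x(0)$ for these $s$. By
\eqref{eq:flow}, $\phi_G^t=\Lambda_t$ near $x(0)$ for $0\leq t\leq r$. Since $m$
divides $r$, the path $\Lambda|_{[0,r]}$ is a loop, of mean index $r\kappa$.
Hence $x(r)=x(0)=x(k)$, and $y(t)=x(r+t)$, $0\leq t\leq l$, defines an element
of $\cP_l(H)$. The linearized flow along $x$ is the loop $\Lambda|_{[0,r]}$
followed by the linearized flow along $y$. Now \ref{I2} gives \ref{old}.
\end{proof}

\section{The Proof of the Theorems}\label{sec:proof}

\subsection{A solution with action away from zero}

\begin{lemma}\label{lem:stable}
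Assume that $\det(L^k-I)\neq0$ and that $\cP_k(H)$ is finite. Let
$x_0\in\cP_k(H)$, $d\in\Z$ and $c>0$ be such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $HF_d^{\loc}(H,x_0)\neq0$ and $|d-k\,\mi_\infty|>n$;
\item $a=\cA_H(x_0)$ is the only point of $\cS_k(H)\cup\{0\}$ in $[a-3c,a+3c]$.
\end{enumerate}
Then every $G\in\cH_k$ with $\|G-H\|<c$ has a solution $x\in\cP_k(G)$ with
\[
  |\cA_G(x)|\geq c\qquad\text{and}\qquad|\mi_G(x)-d|\leq n+1 .
\]
\end{lemma}

\begin{proof}
It suffices to treat non-degenerate $G$. Indeed, any $G$ is a $C^2$-limit of
non-degenerate elements of $\cH_k$. By \eqref{eq:nonres}, the solutions found
for these have a subsequence converging to a solution for $G$, and both
inequalities pass to the limit.

Choose $b\in(c,2c)$ with $a\pm b\notin\cS_k(G)$, and let $U=(a-b,a+b)$. The
intervals $U-c$ and $U+c$ contain $a$ and lie in $[a-3c,a+3c]$. By \ref{F2}, the
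map $HF_d^{U-c}(H)\to HF_d^{U+c}(H)$ is an isomorphism of non-zero groups. So
\ref{F1} gives
\begin{equation}\label{eq:nonzero}
  HF_d^U(G)\neq0 .
\end{equation}

Suppose the conclusion fails. Then, by \ref{I1}, all generators of the Floer
complex of $G$ in degrees $d-1$, $d$ and $d+1$ have action in $(-c,c)$. If
$a\neq0$, then $|a|>3c$ by (ii). In this case none of these generators has
action in $U$, and $HF_d^U(G)=0$. If $a=0$, all of them have action in $U$, and
$HF_d^U(G)=HF_d(G)$, which is zero by (i) and \ref{F1}. Both cases contradict
\eqref{eq:nonzero}.
\end{proof}

\subsection{The proof of Theorem \ref{thm:sparse}}

Put $\alpha=\mi_H(z_0)$. As $\alpha\neq\mi_\infty$, we can choose $m$ in
Lemma~\ref{lem:log} so that
\begin{equation}\label{eq:m}
  m\,|\alpha-\mi_\infty|>3n+1,
  \qquad\text{and hence}\qquad
  m\,|\alpha-\kappa|>2n+1
\end{equation}
by \eqref{eq:kappa}. Let $C$ be the constant of Lemma~\ref{lem:G}. Choose
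$\delta>0$ such that, in each of the two finite sets
\[
  \cS_1(H)\cup\{0\}\qquad\text{and}\qquad\{\mi_H(z):z\in\Fix(\phi)\},
\]
distinct elements are at least $\delta$ apart.

Suppose that $l<k$ are exceptional primes such that $r=k-l$ is divisible by $m$
and $r<\epsilon l$. Then $k>l>1/\epsilon$. So if $\epsilon>0$ is small enough,
independently of $k$ and $l$, we have
\begin{equation}\label{eq:eps}
  3Cr<k\delta,\qquad r\,|\alpha-\kappa|+2n+1<l\delta .
\end{equation}
A number $\lambda\neq1$ is a $p$-th root of unity for at most one prime $p$. For
small $\epsilon$ we thus also have $\lambda^k\neq1$ for all eigenvalues
$\lambda\neq1$ of $L$ and of $d\phi(z_0)$. In particular $\det(L^k-I)\neq0$. We
now derive a contradiction.

By \ref{F3} there is a degree $d$ with
\[
  HF_d^{\loc}(H,z_0^k)\neq0\qquad\text{and}\qquad|d-k\alpha|\leq n .
\]
Since $k>m$, the first inequality in \eqref{eq:m} gives $|d-k\,\mi_\infty|>n$.
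Since $k$ is exceptional, $\cP_k(H)$ is finite and $\cS_k(H)=k\,\cS_1(H)$, so
distinct points of $\cS_k(H)\cup\{0\}$ are at least $k\delta>3Cr$ apart.
Lemma~\ref{lem:stable} therefore applies with $x_0=z_0^k$, $c=Cr$ and the
Hamiltonian $G$ of Lemma~\ref{lem:G}. It gives $x\in\cP_k(G)$ with
\[
  |\cA_G(x)|\geq Cr\qquad\text{and}\qquad|\mi_G(x)-k\alpha|\leq 2n+1 .
\]
This solution violates \ref{small}, so it satisfies \ref{old}. Since $l$ is
exceptional, the solution $y$ in \ref{old} equals $z^l$ for some
$z\in\Fix(\phi)$. Thus $\mi_G(x)=l\,\mi_H(z)+r\kappa$, and
\[
  \bigl|\,l\,(\mi_H(z)-\alpha)+r\,(\kappa-\alpha)\bigr|\leq 2n+1 .
\]
If $\mi_H(z)=\alpha$, the left-hand side is at least $m|\alpha-\kappa|$,
contradicting \eqref{eq:m}. If $\mi_H(z)\neq\alpha$, it is at least
$l\delta-r|\alpha-\kappa|$, contradicting \eqref{eq:eps}.

This proves the first assertion. It follows that each of the $m$ residue classes
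contains at most $1+\log N/\log(1+\epsilon)$ exceptional primes up to $N$. \qed

\subsection{The proof of Theorem \ref{thm:main}}

By Theorem~\ref{thm:sparse}, the exceptional primes in each residue class modulo
$m$ grow at least geometrically. Hence the sum of the reciprocals of all
exceptional primes is finite. By Euler's theorem the sum of the reciprocals of
all primes is infinite. So infinitely many primes are not exceptional, and each
of them is the period of a simple periodic point of $\phi$. \qed

\end{document}
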